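\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\PrL}{\mathbf{Pr}}
\newcommand{\Cart}{\mathbf{Cart}}
\newcommand{\coCart}{\mathbf{coCart}}
\newcommand{\Alg}{\mathrm{Alg}}
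\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{center}
{\LARGE\bfseries Algebras over enriched $\infty$-operads}\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\V$ be a presentably symmetric monoidal $\infty$-category and let $S$ be an $\infty$-operad whose operations form $\V$-enriched $\infty$-categories. We define \emph{coCartesian fibrations over $S$} and prove that they are equivalent to $S$-algebras in $\V$-enriched $\infty$-categories. There is no hypothesis on $S$, and the tensor product of $\V$ need not be Cartesian. When both enrichments are in spaces, this is the $\infty$-operadic Grothendieck construction of Heuts. As an application we obtain a straightening theorem for $(\infty,n)$-operads for every $1\leq n\leq\omega$.
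\end{abstract}

\tableofcontents

\section*{Introduction}

A coherent algebraic structure on an $\infty$-category is seldom written down one operation at a time. It is more practical to build a fibration, in which the operations have universal properties and coherence is automatic. For diagrams of $\infty$-categories this practice rests on Lurie's straightening theorem \cite{htt}. For algebras over $\infty$-operads it rests on the theorem of Heuts \cite{heuts}, which gives an equivalence
\[
\coCart(S)\simeq\Alg_{\mathrm{hc}\tau_d(S)}(\Cat_\infty)
\]
for every normal dendroidal set $S$. Versions in other formalisms, and refinements, are due to Ramzi \cite{ramzi} and Kern \cite{kern}, and for algebras in spaces to Boavida de Brito and Moerdijk \cite{bm} and Pratali \cite{pratali}.

In these results the operad has spaces of operations. Many operads acting on categories have more structure. Lax algebraic structures call for categories of operations, and the operad of chord diagrams has linear categories of operations. The objects acted upon may be dg categories, spectral categories or $(\infty,n)$-categories. The enriched Grothendieck constructions that we know of cover only parts of this picture. When all operations are unary, there are straightening theorems for $(\infty,n)$-categories by Nuiten \cite{nuiten} and for $(\infty,\omega)$-categories by Loubaton \cite{loubaton}; see also Gepner and Heine \cite{gepnerheine}. When the operad is unenriched, its algebras in $(\infty,n)$-categories can be treated as fibrations over its category of operators, as in Haugseng and Nikolaus \cite{hn}. In ordinary category theory, Tamaki \cite{tamaki} and Beardsley and Wong \cite{bw} treat diagrams of enriched categories indexed by an unenriched category.

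In this text we enrich both the operad and its algebras. Let $\V$ be any presentably symmetric monoidal $\infty$-category. The $\infty$-category $\Cat(\V)$ of $\V$-categories is enriched in itself, so the operads that naturally act on $\V$-categories are those enriched in $\Cat(\V)$. Let $S$ be such an operad and $A$ an $S$-algebra. The Grothendieck construction of $A$ should have as colours the pairs $(s,a)$ with $a\in A(s)$. Its operations over an operation $\sigma$ of $S$ should form the object
\[
A(s)\bigl(\sigma(a_1,\ldots,a_k),a\bigr)\in\V .
\]
Classically one sums these objects over all $\sigma$ and projects the result to $S$. For a non-Cartesian tensor product there is no such projection. However, the displayed objects form an enriched presheaf on the $\V$-category $S(s_1,\ldots,s_k;s)$, and we can keep this presheaf as it is. We therefore enrich the Grothendieck construction in the $\infty$-category $\E$ of pairs $(W,F)$, where $W$ is a $\V$-category and $F$ is a presheaf on it. This combines Tamaki's use of gradings with the principle, used in \cite{nuiten}, that the mapping objects of a fibration are fibrations of the opposite variance. An \emph{operad over $S$} is an $\E$-enriched operad whose objects of operations lie over those of $S$. It is a \emph{coCartesian fibration} if operations of $S$ have coCartesian lifts. Our main result, Theorem \ref{thm:main}, gives the following.

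\begin{thmA}
For every presentably symmetric monoidal $\infty$-category $\V$ and every $\infty$-operad $S$ enriched in $\Cat(\V)$, the Grothendieck construction is an equivalence of $\infty$-categories
\[
\Alg_S(\Cat(\V))\simeq\coCart_\V(S).
\]
\end{thmA}

For higher categories the auxiliary enrichment can be eliminated, and the fibrations become maps of operads in the usual sense. By an \emph{$(\infty,n)$-operad} we mean an $\infty$-operad enriched in $(\infty,n-1)$-categories, where $\omega-1=\omega$. The following is Theorem \ref{thm:higher}.

\begin{thmB}
Let $1\leq n\leq\omega$ and let $S$ be an $(\infty,n)$-operad. The $\infty$-category of $S$-algebras in $(\infty,n)$-categories is equivalent to the $\infty$-category of coCartesian fibrations of $(\infty,n)$-operads $X\to S$.
\end{thmB}

The case $n=1$ is the model-independent form of Heuts's theorem. We work with $\infty$-categories throughout and construct no model structures. The proof of Theorem A uses the unenriched monoidal Grothendieck construction as an input, and Theorem B also uses the theorems of Nuiten and Loubaton. Our main tool is the description of enriched categories and operads by their presheaves, due to Reutter and Zetto \cite{rz} and Zetto \cite{zetto}. From \cite{htt,heuts} we borrow the plan of constructing a left adjoint on marked objects. The new step is Proposition \ref{prop:key}: the presheaves on an $\E$-enriched operad form a fibration which is classified by an algebra, and this remains true after any set of operations is forced to be coCartesian.

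The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:operads} sets up enriched operads and their algebras.
\item Section \ref{sec:fibrations} introduces $\E$ and defines coCartesian fibrations.
\item Section \ref{sec:main} constructs the straightening and unstraightening functors and proves the main theorem.
\item Section \ref{sec:applications} treats change of base, linear and spectral algebras, and $(\infty,n)$-operads.
\item The appendix constructs full suboperads.
\end{itemize}

\section*{Preliminaries}

From now on `category' means $\infty$-category and `operad' means symmetric coloured $\infty$-operad. Subcategories are replete, and sets of objects or arrows are considered up to equivalence. We pass to a larger universe when necessary. The category of spaces is $\Spc$, and $\PrL$ is the symmetric monoidal category of presentable categories and colimit-preserving functors.

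A \emph{2-ring} is a commutative algebra in $\PrL$. For a 2-ring $\V$ we write $\PrL_\V$ for the category of $\V$-modules in $\PrL$, and we call a 2-ring under $\V$ a \emph{$\V$-ring}. A $\V$-module has mapping objects $[a,b]_\V\in\V$. An object $a$ is \emph{atomic} if $[a,-]_\V$ preserves colimits and tensors with objects of $\V$. A small set of objects \emph{generates} if these functors are jointly conservative, or equivalently if it generates under colimits and tensors. A small set of arrows in a $\V$-module, or in a 2-ring, can be inverted universally. The result is the reflection onto the objects that are local for all tensor multiples of these arrows.

A \emph{flagged $\V$-category} is a categorical algebra in the sense of Gepner and Haugseng \cite{gh}. A \emph{$\V$-category} is a complete one, and $\Cat(\V)$ is the category of these. We write $\Ps(K)$ for the $\V$-module of enriched presheaves on $K$.

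\begin{theorem}[Reutter--Zetto {\cite[\S1]{rz}}]\label{thm:rz}
The Yoneda embedding identifies the category of flagged $\V$-categories with the category of functors $h\colon C\to\Q$, from a small space to a $\V$-module, whose image is a set of atomic generators. The mapping objects are the $[ha,hb]_\V$. Tensor products are given by $C\times C'\to\Q\otimes_\V\Q'$, and change of enrichment along a map of 2-rings is given by extension of scalars. Completeness means that $C\to\Q^\simeq$ is a monomorphism, and completion replaces $C$ by its image. With the completed tensor product, $\Cat(\V)$ is a 2-ring and $\Ps\colon\Cat(\V)\to\PrL_\V$ is symmetric monoidal.
\end{theorem}

Thus a $\V$-category is a $\V$-module with a set of atomic generators, the \emph{representables}, and a $\V$-functor is a module map preserving them. Since $\Ps(K)$ is the free cocompletion of $K$ \cite{hinich,heine}, the functor $\Ps$ preserves colimits. We note two consequences.
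\begin{itemize}
\item[(C1)] A cocone in $\Cat(\V)$ is a colimit if and only if it is jointly essentially surjective and $\Ps$ takes it to a colimit. (A colimit cocone factors through the full subcategory on its images, whose inclusion therefore has a section.)
\item[(C2)] Every object of $K\otimes K'$ is a pair $(a,a')$, and $(F\boxtimes F')(a,a')\simeq F(a)\otimes F'(a')$ for presheaves $F,F'$. (This holds for representables, and both sides preserve colimits and tensors.)
\end{itemize}

We use the unenriched Grothendieck construction in the following form.

\begin{theorem}[{\cite[\S\S2.4.1--2.4.2]{ha}, \cite{ramzi}}]\label{thm:monoidal}
Let $\M$ be a symmetric monoidal category. Lax symmetric monoidal functors from $\M$ to categories are equivalent to symmetric monoidal functors $\N\to\M$ that are coCartesian fibrations and whose coCartesian arrows are closed under tensor products. Monoidal transformations correspond to symmetric monoidal functors over $\M$ preserving coCartesian arrows. Restriction corresponds to pullback, naturally in $\M$.
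\end{theorem}

A \emph{presentable fibration} is a Cartesian and coCartesian fibration $\N\to\M$ with presentable base and presentable fibers $\N_m$. We write $f_!\dashv f^*$ for transport along $f$. To form the colimit of a diagram $(n_i)$ lying over $(m_i)$, one transports it to the fiber over $m=\colim m_i$ and takes the colimit there \cite[\S4.3.1]{htt}. The colimit of the $\N_{m_i}$ in $\PrL$ is the category of lifts $(n_i)$ with Cartesian transition maps, and the comparison functor to $\N_m$ takes colimits. So this functor is an equivalence if and only if the following descent condition holds.
\begin{itemize}
\item[(D)] A cocone $(n_i\to n)$ over $(m_i\to m)$, with Cartesian transition maps $n_i\to n_j$, is a colimit precisely when every $n_i\to n$ is Cartesian.
\end{itemize}
If the comparison is an equivalence for all $\kappa$-filtered colimits, for some regular $\kappa$, then $\N$ is presentable \cite[Theorem 10.3]{ghn}.

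\section{Enriched operads}\label{sec:operads}

Let $\W$ be a 2-ring. For a space $C$, the points of $\Sym\,C=\coprod_k C^k_{h\Sigma_k}$ are finite families $\bc=(c_i)_{i\in I}$. We write disjoint unions of families by juxtaposition. Given a $\W$-ring $\M$ and a functor $h\colon C\to\M$, we put
\[
h\bc=\bigotimes_{i\in I}hc_i,\qquad m(\bc)=[h\bc,m]_\W\quad(m\in\M).
\]

\begin{definition}[{\cite[\S1.2]{zetto}}]
A \emph{flagged $\W$-operad} $S$ consists of a small space $C$ of colours, a $\W$-ring $\Ps(S)$ and a functor $h\colon C\to\Ps(S)$ with the following properties.
\begin{itemize}
\item[(O1)] The objects $h\bc$ are atomic and generate.
\item[(O2)] The map $\one\to\one(\emptyset)$ is an equivalence, $\one(\bc)$ is initial for nonempty $\bc$, and the tensor product induces equivalences
\[
\coprod_{\bc=\bc'\bc''}m'(\bc')\otimes m''(\bc'')\longrightarrow(m'\otimes m'')(\bc).
\]
The coproduct runs over the decompositions $I=I'\sqcup I''$ of the index set.
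\end{itemize}
A map consists of compatible maps of spaces and of $\W$-rings. We call $S$ a \emph{$\W$-operad} if it is complete, meaning that $C\to\Ps(S)^\simeq$ is a monomorphism.
\end{definition}

We write $S(\bc;\bd)=[h\bc,h\bd]_\W$. The objects of operations are the $S(\bc;c)$, and $\Ps(S)$ is the category of right $S$-modules. An \emph{operation} $\bc\to c$ is an arrow $h\bc\to hc$. A map of flagged operads is \emph{fully faithful} if it induces equivalences on objects of operations.

Zetto shows that flagged operads are the algebras in coloured symmetric sequences for the composition product, and that $\Spc$-operads are Lurie's $\infty$-operads, with $\Ps(S)$ the presheaves on the monoidal envelope $\Env\,S$ \cite{zetto}. For a single colour, Arakawa \cite{arakawa} compares this approach with that of Chu and Haugseng. We will not need that comparison.

\begin{remark}\label{rem:envelope}
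By Theorem \ref{thm:rz}, data satisfying (O1) amount to a commutative algebra in flagged $\W$-categories whose commutative monoid of objects is $\Sym\,C$. Both sides of (O2) preserve colimits and tensors in each variable, so (O2) can be checked on the objects $h\bd$. There it says that the maps
\begin{equation}\label{eq:hereditary}
\coprod_{\varphi\colon I\to J}\ \bigotimes_{j\in J}S\bigl((c_i)_{i\in\varphi^{-1}(j)};d_j\bigr)\longrightarrow S(\bc;\bd)
\end{equation}
are equivalences. In particular, extension of scalars along a map of 2-rings $\lambda$ produces a flagged operad $\lambda_*S$ with objects of operations $\lambda S(\bc;c)$.
\end{remark}

\begin{definition}
An \emph{$S$-algebra} in a $\W$-ring $\U$ is a map of $\W$-rings $A\colon\Ps(S)\to\U$. These form a category $\Alg_S(\U)$, whose morphisms are the monoidal transformations under $\W$. We abbreviate $A(hc)$ to $A(c)$.
\end{definition}

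An algebra thus has coherent action maps $S(\bc;c)\otimes\bigotimes_iA(c_i)\to A(c)$. For $\W=\Spc$, the universal property of the envelope identifies $\Alg_S(\U)$ with the usual category of algebras. By (O1), a monoidal transformation between maps of 2-rings out of $\Ps(S)$ is invertible once it is invertible on $\W$ and on the colours.

\begin{lemma}\label{lem:restriction}
Let $f\colon S'\to S$ be a map of flagged operads. The right adjoint $f^*$ of $f_!\colon\Ps(S')\to\Ps(S)$ is a map of 2-rings. If $f$ is fully faithful, so is $f_!$. A fully faithful map of complete operads that is surjective on colours is an equivalence.
\end{lemma}
\begin{proof}
We have $(f^*m)(\bc)\simeq m(f\bc)$. So $f^*$ preserves colimits by (O1). Its lax monoidal structure is strong by (O2) for $S$ and $S'$. The monoidal transformation $\id\to f^*f_!$ is invertible on the objects $W\otimes\one$, by (O1) and the first part of (O2). If $f$ is fully faithful it is also invertible on the colours, and hence everywhere. If $f$ is in addition surjective on colours, then $f^*$ is conservative, so $f_!$ is an equivalence matching the two sets of colours.
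\end{proof}

A \emph{coloured $\W$-ring} is a $\W$-ring with a small set of objects, called colours. Maps are required to preserve colours. The $\W$-operads form a full subcategory of the coloured $\W$-rings. The following is proved in the appendix.

\begin{proposition}\label{prop:end}
This inclusion has a right adjoint $\End$. The counit $\Ps(\End\,\U)\to\U$ induces equivalences on spaces of colours and on the objects $[h\bc,hc]_\W$.
\end{proposition}

\section{coCartesian fibrations}\label{sec:fibrations}

\subsection{Categories equipped with a presheaf}

Fix a 2-ring $\V$ and a map of 2-rings
\[
\Phi\colon\W\longrightarrow\Cat(\V).
\]
Base operads will be enriched in $\W$ and will act on $\V$-categories through $\Phi$. A \emph{point} of $W\in\W$ is a map $\one\to W$. It determines an object of $\Phi W$. A family of points is \emph{covering} if every object of $\Phi W$ arises from one of its members. We assume throughout that \emph{the family of all points of $W$ is covering, for every $W$}.

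\begin{example}\label{ex:bases}
The assumption holds in the following cases.
\begin{itemize}
\item[(i)] $\V$ is arbitrary and $\Phi$ is the identity of $\Cat(\V)$.
\item[(ii)] $\V$ is arbitrary and $\W=\Spc$. Here we use (C1).
\item[(iii)] $\V=\W=\Cat_{(\infty,n-1)}$ and $\Phi$ is the inclusion into $\Cat_{(\infty,n)}$.
\end{itemize}
Case (i) gives Theorem A. It also shows that the assumption costs no generality: for any $\Phi$, a $\W$-operad $S$ has the same algebras in $\Cat(\V)$ as the completion of $\Phi_*S$.
\end{example}

Given a map of 2-rings $A\colon\M\to\Cat(\V)$, let $\N_A\to\M$ be the symmetric monoidal fibration classified by $\Ps\circ A$. Its objects are pairs $(m,F)$ with $F\in\Ps(Am)$, and
\[
(m,F)\otimes(m',F')=(m\otimes m',F\boxtimes F').
\]

\begin{lemma}
The projection $\N_A\to\M$ is a map of 2-rings.
\end{lemma}
\begin{proof}
It is a presentable fibration whose classifying functor preserves colimits, so $\N_A$ is presentable. The description of colimits in a presentable fibration shows that the projection preserves them. Tensoring with a fixed object preserves colimits in the base, coCartesian arrows and colimits in the fibers. It therefore preserves all colimits.
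\end{proof}

\begin{definition}
We put $\E=\N_\Phi$ and write $\pi\colon\E\to\W$ for the projection. For $e=(W,F)$ and a point $\tau$ of $W$, we write $e_\tau\in\V$ for the value of $F$ at $\tau$. We identify $\V$ with the fiber $\E_\one$.
\end{definition}

\begin{lemma}\label{lem:E}
\begin{itemize}
\item[(a)] An arrow $e\to e'$ over $f\colon W\to W'$ is $\pi$-Cartesian if and only if $e_\tau\to e'_{f\tau}$ is an equivalence for all $\tau$ in some covering family of $W$.
\item[(b)] The points coming from the $W_i$ cover $\colim W_i$. The points $\tau\otimes\tau'$ cover $W\otimes W'$, and $(e\otimes e')_{\tau\otimes\tau'}\simeq e_\tau\otimes e'_{\tau'}$.
\item[(c)] The fibration $\pi$ satisfies (D). In particular, coproduct inclusions in $\E$ are Cartesian, and an object over the initial object is initial.
\end{itemize}
\end{lemma}
\begin{proof}
The functor $f^*$ restricts presheaves, and equivalences of presheaves are detected on objects. This proves (a). Part (b) follows from (C1) and (C2). Part (c) holds because $\Ps\Phi$ preserves colimits.
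\end{proof}

\subsection{coCartesian operations}

\begin{definition}
Let $S$ be a $\W$-operad. An \emph{operad over $S$} is an $\E$-operad $X$ with a fully faithful map of flagged $\W$-operads $p\colon\pi_*X\to S$. A map over $S$ is a map of $\E$-operads compatible with the maps to $S$.
\end{definition}

Thus $X(\bx;x)$ is a presheaf on $\Phi S(p\bx;px)$. Its value $X(\bx;x)_\sigma\in\V$ is the object of operations of $X$ over the operation $\sigma$ of $S$. Since $S$ is complete, a map $\pi_*X\to S$ is the same as a colour-preserving map of $\E$-rings $\Ps(X)\to\Ps(S)$.

\begin{definition}\label{def:fibration}
An operation $\xi\colon\bx\to x$ of $X$ is \emph{coCartesian} if, for every family of colours $\by$ and every colour $y$, precomposition with $\xi$ is a $\pi$-Cartesian arrow
\[
X(x\by;y)\longrightarrow X(\bx\by;y).
\]
An operad $X$ over $S$ is a \emph{coCartesian fibration} if, for every family $\bx$, possibly empty, and every operation $\sigma\colon p\bx\to s$, there are a coCartesian operation $\xi\colon\bx\to x$ and an equivalence $px\simeq s$ identifying $p\xi$ with $\sigma$. We write $\coCart_\V(S)$ for the category of coCartesian fibrations and maps over $S$ that preserve coCartesian operations.
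\end{definition}

\begin{remark}
For $\V=\W=\Spc$, the category $\E$ is the arrow category of spaces and its Cartesian arrows are the pullback squares. Definition \ref{def:fibration} then becomes the familiar condition on spaces of operations, cf.\ \cite[\S1.3]{heuts}.
\end{remark}

\section{The Grothendieck construction for enriched operads}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\W$-operad $S$ there is an equivalence
\[
\int_S\colon\Alg_S(\Cat(\V))\longrightarrow\coCart_\V(S).
\]
The colours of $\int_SA$ are the pairs $(s,a)$ with $a\in A(s)$. For an operation $\sigma\colon\bs\to s$ of $S$ and objects $a_i\in A(s_i)$, $a\in A(s)$, we have
\begin{equation}\label{eq:formula}
\Bigl(\int_SA\Bigr)\bigl((s_i,a_i)_i;(s,a)\bigr)_\sigma\simeq A(s)\bigl(\sigma(\ba),a\bigr).
\end{equation}
\end{theorem}

The proof occupies this section. We will compare both sides with $\E$-rings.

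\subsection{Rings as fibrations}

Let $o\in\E$ be the initial object of the fiber $\E_\one$. It has a canonical map $o\to\one$, and $o\otimes(W,F)=(W,\emptyset)$. For an $\E$-ring $\N$, let $q\colon\N\to\overline\N$ be the universal map of 2-rings inverting $o\to\one$.

\begin{lemma}\label{lem:rings}
Let $\N$ be an $\E$-ring.
\begin{itemize}
\item[(a)] The functor $q$ has a fully faithful left adjoint $z$, with $zq\simeq o\otimes-$. We have $\overline\E\simeq\W$ and $\overline\N\simeq\N\otimes_\E\W$. If $A\colon\M\to\Cat(\V)$ is a map of $\W$-rings, then $\N_A$ is an $\E$-ring and $\overline{\N_A}\simeq\M$.
\item[(b)] The functor $q$ is a presentable fibration. Its coCartesian arrows and the colimits in its fibers are preserved by tensoring with any object and by every map of $\E$-rings.
\item[(c)] We have $\pi[n,n']_\E\simeq[qn,qn']_\W$. For $\tau\colon qn\to qn'$ there is a natural equivalence
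\[
([n,n']_\E)_\tau\simeq[\tau_!n,n']_\V,
\]
where the right side is formed in the $\V$-module $\N_{qn'}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Both maps $o\otimes o\to o$ are equivalences. Hence $o\otimes-$ is a coreflection onto a presentable full subcategory $o\N$ closed under colimits. The coreflection $\N\to o\N$ preserves colimits, so it also has a right adjoint. That adjoint is fully faithful because the left adjoint is. Thus $\N\to o\N$ is the localization at the arrows inverted by $o\otimes-$. A functor inverts these if and only if it inverts all the arrows $o\otimes n\to n$, so this localization is $q$.

The pullback $\E\simeq\W\times_\M\N_A$ makes $\N_A$ an $\E$-ring, and $o\N_A\simeq\M$ consists of the pairs $(m,\emptyset)$. In particular $\overline\E\simeq\W$. The formula for $\overline\N$ follows from its universal property.

(b) Given $n$ and $f\colon qn\to m$, the pushout $n'=n\sqcup_{zqn}zm$ lies over $m$ and satisfies
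\[
\Map(n',n'')\simeq\Map(n,n'')\times_{\Map(qn,qn'')}\Map(m,qn'').
\]
So $n\to n'$ is a coCartesian lift. Cartesian lifts are obtained dually from the right adjoint of $q$. It follows that an arrow $n\to n'$ is coCartesian exactly when it is the pushout of $o\otimes n\to o\otimes n'$ along $o\otimes n\to n$. The fiber $\N_m$ is accessible, and it is the full subcategory of $\N_{zm/}$ on the arrows inverted by $q$, which is closed under colimits. So it is presentable. Both descriptions are preserved by the functors in question, since these preserve colimits and commute with $o\otimes-$.

(c) For $W\in\W$ we have
\[
\Map(W,\pi[n,n']_\E)\simeq\Map(zW\otimes n,n')\simeq\Map(W\otimes qn,qn').
\]
For $v\in\V=\E_\one$, the space $\Map(v,([n,n']_\E)_\tau)$ is the space of arrows $v\to[n,n']_\E$ over $\tau$. This is the space of arrows $v\otimes n\to n'$ over $\tau$, which by (b) is $\Map_{\N_{qn'}}(v\otimes\tau_!n,n')$.
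\end{proof}

The next lemma recognizes the $\E$-rings that come from algebras.

\begin{lemma}\label{lem:recognition}
Let $\M$ be a $\W$-ring.
\begin{itemize}
\item[(a)] For maps of $\W$-rings $A,B\colon\M\to\Cat(\V)$, the space $\Map(A,B)$ is the space of maps of $\E$-rings $\N_A\to\N_B$ over $\M$ that preserve the representables in each fiber.
\item[(b)] Let $\N$ be an $\E$-ring with $\overline\N=\M$. Suppose each fiber $\N_m$ has a set $K_m$ of atomic generators, and that the following hold.
\begin{itemize}
\item[(R1)] Each $\E_W\to\N_{W\otimes\one}$ is an equivalence taking the representables onto $K_{W\otimes\one}$.
\item[(R2)] Each $\N_m\otimes_\V\N_{m'}\to\N_{m\otimes m'}$ is an equivalence, and $K_{m\otimes m'}$ consists of the $k\otimes k'$ with $k\in K_m$, $k'\in K_{m'}$.
\item[(R3)] For $m=\colim m_i$, the functor $\colim\N_{m_i}\to\N_m$ is an equivalence, and $K_m$ is the union of the images of the $K_{m_i}$.
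\end{itemize}
Then there are a map of $\W$-rings $A\colon\M\to\Cat(\V)$ and an equivalence of $\E$-rings $\N\simeq\N_A$ over $\M$ identifying the $K_m$ with the representables.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the $\E$-rings $\N$ over $\M$ for which $\overline\N\to\M$ and $\E\to\W\times_\M\N$ are equivalences. A symmetric monoidal functor between two of them, under $\E$ and over $\M$, preserves colimits if and only if it preserves coCartesian arrows and colimits in fibers. This follows from Lemma \ref{lem:rings}(b) and the description of colimits in a presentable fibration. So Theorem \ref{thm:monoidal} embeds these $\E$-rings fully faithfully in the category of lax symmetric monoidal functors $G\colon\M\to\PrL$ equipped with an identification $G|_\W\simeq\Ps\Phi$.

In this last category we may replace $\PrL$ by $\PrL_\V$. Indeed, a lift of $G$ to $\PrL_\V$ amounts to a map of 2-rings $\V\to G(\one)$, as one sees by applying \cite[Corollary 3.4.1.7]{ha} to Day convolution. That map is prescribed by the identification on $\W$. The $\E$-ring $\N_A$ corresponds to $\Ps A$.

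By Theorem \ref{thm:rz}, a lift of $G$ to a lax symmetric monoidal functor into $\Cat(\V)$ is a choice of sets of atomic generators that contains the unit and is closed under tensor products and transport. A monoidal transformation lifts, uniquely, if and only if it preserves the chosen sets. This proves (a). In (b), the sets $K_m$ define such a lift $A$; closure under transport is the case of (R3) for a diagram indexed by $[1]$. The functor $A$ extends $\Phi$ by (R1), is strong monoidal by (R1) and (R2), and preserves colimits by (R3) and (C1).
\end{proof}

\subsection{The unstraightening functor}

Let $A$ be an $S$-algebra in $\Cat(\V)$. Declare the colours of the $\E$-ring $\N_A$ to be the pairs $(hs,F)$ with $s$ a colour of $S$ and $F$ representable. We define
\[
\int_SA=\End(\N_A),
\]
using Proposition \ref{prop:end} over $\E$. The composite $\Ps(\int_SA)\to\N_A\to\Ps(S)$ makes this an operad over $S$, by the first assertion of Lemma \ref{lem:rings}(c). The second assertion gives \eqref{eq:formula}. The space of colours over $s$ is the space of objects of $A(s)$.

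\begin{proposition}\label{prop:un}
An operation of $\int_SA$ is coCartesian if and only if it is a $q$-coCartesian arrow of $\N_A$. The construction defines a conservative functor $\int_S\colon\Alg_S(\Cat(\V))\to\coCart_\V(S)$.
\end{proposition}
\begin{proof}
If $\xi$ is a $q$-coCartesian arrow, then so is each $\xi\otimes n$. By Lemmas \ref{lem:rings}(c) and \ref{lem:E}(a), each $[\xi\otimes n,n']_\E$ is then $\pi$-Cartesian. So an operation that is $q$-coCartesian is coCartesian.

Conversely, an operation $\xi$ over $\sigma$ corresponds to an arrow $\alpha\colon\sigma(\ba)\to a$ in $A(s)$. Suppose $\xi$ is coCartesian. Take $\by=\emptyset$ and $y=(s,a')$ in Definition \ref{def:fibration}, and evaluate at $\id_s$. We find that $A(s)(a,a')\to A(s)(\sigma(\ba),a')$ is an equivalence for all $a'$. So $\alpha$ is invertible, which says that $\xi$ is $q$-coCartesian.

Tensor products and transport preserve representables, so $\int_SA$ is a coCartesian fibration. Maps of algebras induce maps preserving $q$-coCartesian arrows. Finally, suppose $f\colon A\to B$ induces an equivalence over $S$. Then each $A(s)\to B(s)$ is an equivalence on spaces of objects, and is fully faithful by \eqref{eq:formula}. Hence $f$ is an equivalence.
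\end{proof}

\subsection{Straightening the presheaves on an operad}

Let $X$ be any $\E$-operad and $\Gamma$ any set of its operations. Put $\N=\Ps(X)$ and $\M=\overline\N=\Ps(\pi_*X)$. An operation $\xi\colon h\bx\to hx$ factors as a $q$-coCartesian arrow followed by an arrow
\[
\gamma_\xi\colon(q\xi)_!h\bx\longrightarrow hx
\]
in a fiber. Let $L\colon\N\to\N^\Gamma$ be the universal map of 2-rings inverting $\gamma_\xi$ for all $\xi\in\Gamma$. By Lemma \ref{lem:rings}(b), it is the universal map of $\E$-rings taking $\Gamma$ to coCartesian arrows. Since $q$ inverts each $\gamma_\xi$, we have $\overline{\N^\Gamma}\simeq\M$.

For $m\in\M$, a point $\tau$ of $m(\bx)$ is an arrow $qh\bx\to m$. We put
\[
k_\tau=\tau_!h\bx\in\N_m .
\]

\begin{proposition}\label{prop:key}
The $\E$-ring $\N^\Gamma$, with the sets of all objects $Lk_\tau$, satisfies the hypotheses of Lemma \ref{lem:recognition}(b). An object $n\in\N$ is $L$-local if and only if $n(x\by)\to n(\bx\by)$ is $\pi$-Cartesian for every $\xi\colon\bx\to x$ in $\Gamma$ and every $\by$.
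\end{proposition}
\begin{proof}
The first four steps treat the case $\Gamma=\emptyset$.

\textbf{(1) Generators.} By Lemma \ref{lem:rings}(c), if $n$ lies over $m$ then $n(\bx)$ lies over $m(\bx)$, and
\begin{equation}\label{eq:corep}
[k_\tau,n]_\V\simeq n(\bx)_\tau .
\end{equation}
By (O1), the functor $n\mapsto n(\bx)$ preserves colimits and tensors with objects of $\E$, in particular with $o$. It therefore restricts to a functor $\N_m\to\E_{m(\bx)}$ preserving colimits and $\V$-tensors. Evaluation at $\tau$ preserves these as well, so $k_\tau$ is atomic. The $k_\tau$ generate $\N_m$ by (O1) and Lemma \ref{lem:E}(a).

By \eqref{eq:corep}, $k_\tau$ depends only on the object of $\Phi(m(\bx))$ that $\tau$ determines. So we obtain all the $k_\tau$ by letting $\tau$ run through any covering families of the objects $m(\bx)$. Conditions (O1) and (O2) for $\pi_*X$, together with Lemma \ref{lem:E}(b), provide the following covering families.
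\begin{itemize}
\item[(i)] For $m=W\otimes\one$: the points of $W$ if $\bx$ is empty, and the empty family otherwise.
\item[(ii)] For $m=m'\otimes m''$: the points $\tau'\otimes\tau''$, where $\bx=\bx'\bx''$ and $\tau',\tau''$ are points of $m'(\bx')$ and $m''(\bx'')$.
\item[(iii)] For $m=\colim m_i$, with structure maps $f_i$: the points $f_i\tau$, where $\tau$ is a point of $m_i(\bx)$.
\end{itemize}
We have $k_{\tau'\otimes\tau''}\simeq k_{\tau'}\otimes k_{\tau''}$ and $k_{f\tau}\simeq f_!k_\tau$. For a point $\tau$ of $W$, the object $k_\tau$ is the image of the representable $\tau_!\one\in\E_W$. This proves all assertions about generators in (R1)--(R3).

\textbf{(2) Restriction to $\W$.} By (O1) and (O2), $(e\otimes\one)(\bx)$ is $e$ if $\bx$ is empty and is initial otherwise. So $\E\to\N$ is fully faithful, with right adjoint $n\mapsto n(\emptyset)$. The same holds for $\W\to\M$. If $n$ lies over $W\otimes\one$ and $\bx$ is nonempty, then $n(\bx)$ lies over the initial object, so it is initial by Lemma \ref{lem:E}(c). The counit $n(\emptyset)\otimes\one\to n$ is therefore an equivalence. Hence $\E\simeq\W\times_\M\N$, which gives (R1).

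\textbf{(3) Tensor products.} By Step 1 and Theorem \ref{thm:rz}, the functor $\N_m\otimes_\V\N_{m'}\to\N_{m\otimes m'}$ is induced by an essentially surjective $\V$-functor. We must show that this $\V$-functor is fully faithful. It suffices to show that
\[
[k_\tau,n]_\V\otimes[k_{\tau'},n']_\V\longrightarrow[k_\tau\otimes k_{\tau'},n\otimes n']_\V
\]
is an equivalence for $n\in\N_m$, $n'\in\N_{m'}$ and points $\tau$ of $m(\bx)$, $\tau'$ of $m'(\bx')$. By \eqref{eq:corep} and Lemma \ref{lem:E}(b), this map is the value at $\tau\otimes\tau'$ of
\[
n(\bx)\otimes n'(\bx')\longrightarrow(n\otimes n')(\bx\bx').
\]
By (O2) the latter is a coproduct inclusion in $\E$. It is Cartesian by Lemma \ref{lem:E}(c), so its values at points are equivalences. This proves (R2).

\textbf{(4) Colimits.} For $f\colon m\to m'$ and $n'\in\N_{m'}$, formula \eqref{eq:corep} gives
\[
(f^*n')(\bx)_\tau\simeq[f_!k_\tau,n']_\V\simeq n'(\bx)_{f\tau}.
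\]
So an arrow $n\to n'$ is $q$-Cartesian if and only if every $n(\bx)\to n'(\bx)$ is $\pi$-Cartesian. The functors $n\mapsto n(\bx)$ also preserve and jointly reflect colimits, and they cover the colimit-preserving functors $m\mapsto m(\bx)$. Thus $q$ inherits (D) from $\pi$. Colimits in $\PrL_\V$ are computed in $\PrL$, so (R3) follows.

\textbf{(5) Localization.} Now let $\Gamma$ be arbitrary. The objects $e\otimes h\by$ generate $\N$ under colimits. So $n\in\N_m$ is local if and only if $[\gamma_\xi\otimes h\by,n]_\E$ is an equivalence for all $\xi\in\Gamma$ and all $\by$. This arrow lies over the identity of $m(x\by)$. For a point $\tau$ of $m(x\by)$, put
\[
g_{\xi,\tau}=\tau_!(\gamma_\xi\otimes h\by)\colon k_{\tau\circ(q\xi\otimes\id)}\longrightarrow k_\tau .
\]
By Lemma \ref{lem:rings}(c), the value of our arrow at $\tau$ is
\begin{equation}\label{eq:local}
[g_{\xi,\tau},n]_\V\colon n(x\by)_\tau\longrightarrow n(\bx\by)_{\tau\circ(q\xi\otimes\id)} .
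\end{equation}
By Lemma \ref{lem:E}(a), $n$ is local if and only if the maps \eqref{eq:local} are equivalences, and \emph{it suffices to test $\tau$ in any covering families}. This gives the stated description of the local objects.

Since $q$ factors through $L$, the units $n\to Ln$ lie over equivalences. So $L$ restricts to the reflection of $\N_m$ onto its local objects. In other words, $\N_m\to\N^\Gamma_m$ is the universal map of $\V$-modules inverting the $g_{\xi,\tau}$, with $\tau$ in any covering families. The $g_{\xi,\tau}$ have atomic source and target, so the local objects of $\N_m$ are closed under colimits and tensors. It follows that the $Lk_\tau$ are atomic generators of $\N^\Gamma_m$. The assertions about generators in (R1)--(R3) pass from $\N$ to $\N^\Gamma$.

It remains to check the three equivalences, for which we use the covering families of Step 1. In case (i) there is nothing to invert, because $x\by$ is nonempty. In case (ii) the colour $x$ belongs to one of the two parts of the decomposition of $x\by$. The arrows to be inverted are accordingly
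\[
g_{\xi,\tau'}\otimes k_{\tau''}\qquad\text{and}\qquad k_{\tau'}\otimes g_{\xi,\tau''}.
\]
As the $k_{\tau'}$ and $k_{\tau''}$ generate, inverting these in $\N_{m'}\otimes_\V\N_{m''}$ yields $\N^\Gamma_{m'}\otimes_\V\N^\Gamma_{m''}$. In case (iii) the arrows are the $(f_i)_!g_{\xi,\tau}$, and inverting these in $\colim\N_{m_i}$ yields $\colim\N^\Gamma_{m_i}$. Steps 2, 3 and 4 now give (R1)--(R3) for $\N^\Gamma$.
\end{proof}

\subsection{Straightening in general}

A \emph{marked operad over $S$} is an operad $X$ over $S$ with a set $\Gamma$ of operations. Maps must preserve the marked operations. Marking the coCartesian operations makes $\coCart_\V(S)$ a full subcategory of the marked operads over $S$.

\begin{proposition}\label{prop:st}
As a functor to marked operads over $S$, the functor $\int_S$ has a left adjoint $St_S$.
\end{proposition}
\begin{proof}
Let $(X,\Gamma)$ be a marked operad over $S$, and keep the notation of the previous subsection. By Proposition \ref{prop:key} and Lemma \ref{lem:recognition}(b), we have $\N^\Gamma\simeq\N_{A'}$ for a map of $\W$-rings $A'\colon\M\to\Cat(\V)$. By Lemma \ref{lem:restriction}, $p_!\colon\M\to\Ps(S)$ is fully faithful and $p^*$ is a map of 2-rings. Put $A=A'p^*$. Then $Ap_!\simeq A'$, which in particular makes $A$ an $S$-algebra. The composite
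\begin{equation}\label{eq:unit}
\N\xrightarrow{\ L\ }\N^\Gamma\simeq\M\times_{\Ps(S)}\N_A\longrightarrow\N_A
\end{equation}
preserves colours, because $hx=k_{\id}$, and it takes $\Gamma$ to coCartesian arrows. It defines a marked map $\eta\colon X\to\int_SA$.

Let $B$ be another $S$-algebra. The map $f\mapsto(\int_Sf)\circ\eta$ is a composite of equivalences from $\Map(A,B)$ through the following spaces.
\begin{itemize}
\item[(1)] The space $\Map(A',Bp_!)$. Here we use the monoidal adjunction $p_!\dashv p^*$.
\item[(2)] The maps of $\E$-rings $\N^\Gamma\to\N_{Bp_!}$ over $\M$ taking each $Lk_\tau$ to a representable. Here we use Lemma \ref{lem:recognition}(a).
\item[(3)] The maps of $\E$-rings $\N\to\N_B$ over $\Ps(S)$ that preserve colours and take $\Gamma$ to coCartesian arrows. Here we use the universal property of $L$, and the fact that the $k_\tau$ are obtained from the colours by tensor products and transport.
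\item[(4)] The marked maps $X\to\int_SB$ over $S$. Here we use Propositions \ref{prop:end} and \ref{prop:un}.
\end{itemize}
So $\eta$ exhibits $A$ as the value of a left adjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:st} restricts to an adjunction between $\coCart_\V(S)$ and $\Alg_S(\Cat(\V))$. Its right adjoint is conservative by Proposition \ref{prop:un}. It therefore suffices to show that $\eta\colon X\to\int_SA$ is an equivalence when $X$ is a coCartesian fibration and $\Gamma$ is the set of its coCartesian operations.

By Definition \ref{def:fibration} and the last assertion of Proposition \ref{prop:key}, each $hy$ is local. So $L$ induces equivalences $[h\bx,hy]_\E\simeq[Lh\bx,Lhy]_\E$. The last arrow of \eqref{eq:unit} is a pullback of $p_!$. It is thus a fully faithful map of $\E$-rings, and preserves all mapping objects. Hence $\eta$ is fully faithful.

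Let $(s,a)$ be a colour of $\int_SA$. Since $A(s)=A'(p^*hs)$, the representable $a$ has the form $Lk_\sigma$ for a point $\sigma$ of some $(p^*hs)(\bx)=S(p\bx;s)$. Choose a coCartesian lift $\xi\colon\bx\to x$ of $\sigma$, and use $px\simeq s$ to identify $p^*hs$ with $qhx$. Then $\gamma_\xi$ is an arrow $k_\sigma\to hx$ inverted by $L$. So $(s,a)\simeq\eta(x)$, and $\eta$ is surjective on colours. By Lemma \ref{lem:restriction} it is an equivalence.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Naturality}

For a map $f\colon T\to S$ of $\W$-operads and an $S$-algebra $A$, write $A|_T=Af_!$.

\begin{proposition}
There is a map $\int_TA|_T\to\int_SA$ covering $f$, natural in $A$, which exhibits its source as the pullback of its target. That is, for every operad $Y$ over $T$, it identifies maps $Y\to\int_TA|_T$ over $T$ with maps $Y\to\int_SA$ covering $f$.
\end{proposition}
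\begin{proof}
We have $\N_{A|_T}\simeq\Ps(T)\times_{\Ps(S)}\N_A$, and an object of this pullback is a colour if and only if both of its components are. Now apply Proposition \ref{prop:end}.
\end{proof}

So coCartesian fibrations can be pulled back along any map of base operads, and Theorem \ref{thm:main} turns pullback into restriction of algebras.

\subsection{Linear and spectral algebras}

In Example \ref{ex:bases}(ii), an object of $\E$ is a space $W$ with a local system $W\to\V$. Theorem \ref{thm:main} specializes as follows.

\begin{corollary}
Let $S$ be an unenriched operad and $\V$ any 2-ring. Then $S$-algebras in $\V$-categories are equivalent to coCartesian fibrations over $S$ enriched in $\V$-valued local systems.
\end{corollary}

For instance, $E_k$-monoidal spectral categories are described by operads whose objects of operations are parametrized spectra over the spaces of little $k$-cubes. Taking for $\V$ the derived category of a commutative ring gives the analogue for dg categories.

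\begin{remark}
Presentability of the enriching category is not essential. For a small symmetric monoidal category $\V_0$, let $\V$ be its category of presheaves with Day convolution. By \eqref{eq:formula}, an algebra takes values in $\V_0$-categories if and only if all the objects $X(\bx;x)_\sigma$ of the corresponding fibration lie in $\V_0$. Theorem \ref{thm:main} restricts to an equivalence between these two full subcategories.
\end{remark}

\subsection{Algebras over $(\infty,n)$-operads}

We recall the subcategories $\coCart_d$ and $\Cart_d$ of the arrow category $\Ar(\Cat_{(\infty,d)})$. For $d=0$ both are the whole arrow category. For finite $d\geq1$, a functor $p\colon Y\to W$ belongs to $\coCart_d$ if it satisfies two conditions. First, its maps on mapping categories and the squares given by composition lie in $\Cart_{d-1}$. Second, every arrow $py\to w$ has a coCartesian lift, meaning a lift for which precomposition gives pullback squares of mapping categories. A square is a morphism of $\coCart_d$ if it preserves coCartesian arrows and induces morphisms of $\Cart_{d-1}$ on mapping categories. One obtains $\Cart_d$ by reversing the cells of all dimensions.

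These are the $d$-(co)Cartesian fibrations of \cite{nuiten} whose base is an $(\infty,d)$-category. For $d=\omega$ we use the $(\infty,\omega)$-categories of \cite{loubaton}. We take $\coCart_\omega$ to consist of the functors underlying the left Cartesian fibrations of loc.\ cit.\ over maximally marked bases, with the squares preserving the marked, that is (co)Cartesian, cells. Again $\Cart_\omega$ is its dual. For every $d$, the subcategory $\Cart_d$ is closed under finite products and finite coproducts in the arrow category. It contains every map from the terminal arrow to one of its objects.

\begin{theorem}[Nuiten {\cite[Theorems A and C]{nuiten}}; Loubaton {\cite[Theorem 4.1.2.16, \S4.1.4]{loubaton}}]\label{thm:nl}
For $0\leq d\leq\omega$, the target projection $\Cart_d\to\Cat_{(\infty,d)}$ is a Cartesian fibration whose Cartesian arrows are the pullback squares. It is classified by the functor taking $W$ to the category of enriched functors $W^\op\to\Cat_{(\infty,d)}$.
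\end{theorem}

Fix $1\leq n\leq\omega$ and put $d=n-1$. Let $\V=\W=\Cat_{(\infty,d)}$, with $\Phi$ as in Example \ref{ex:bases}(iii). An $(\infty,n)$-operad is a $\W$-operad.

\begin{definition}\label{def:higher}
A map $p\colon X\to S$ of $(\infty,n)$-operads is a \emph{coCartesian fibration} if the following hold.
\begin{itemize}
\item[(i)] Each $X(\bx;x)\to S(p\bx;px)$ is an object of $\Cart_d$, and the compositions $X(x\by;y)\times X(\bx;x)\to X(\bx\by;y)$ define morphisms of $\Cart_d$.
\item[(ii)] Each operation $p\bx\to s$ has a lift $\xi\colon\bx\to x$ that is coCartesian, in the sense that precomposition with $\xi$ gives pullback squares
\[
\begin{CD}
X(x\by;y) @>>> X(\bx\by;y)\\
@VVV @VVV\\
S(p(x\by);py) @>>> S(p(\bx\by);py).
\end{CD}
\]
\end{itemize}
A morphism is a map over $S$ that preserves coCartesian operations and induces morphisms of $\Cart_d$ on objects of operations. We denote the resulting category by $\coCart_{(\infty,n)}(S)$.
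\end{definition}

\begin{theorem}\label{thm:higher}
For every $(\infty,n)$-operad $S$ there is an equivalence
\[
\Alg_S(\Cat_{(\infty,n)})\simeq\coCart_{(\infty,n)}(S).
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main} it suffices to identify $\coCart_\V(S)$ with $\coCart_{(\infty,n)}(S)$. By Lemma \ref{lem:cart} below we may regard $\E$ as the subcategory $\Cart_d\subseteq\Ar(\W)$, with the Cartesian product and with $\pi$ the target projection.

We use Remark \ref{rem:envelope} for each of the Cartesian 2-rings $\E$, $\Ar(\W)$ and $\W$. It describes a flagged operad as a commutative monoid in flagged enriched categories, with objects $\Sym\,C$, satisfying \eqref{eq:hereditary}. Flagged enriched categories with a given space of objects are the algebras over a generalized non-symmetric operad \cite{gh}. Their formation therefore commutes with $\Ar$ and takes monoidal subcategories to subcategories.

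Products and coproducts in $\Ar(\W)$ are pointwise. So a flagged $\Ar(\W)$-operad is a map $X\to X_1$ of flagged $\W$-operads that is the identity on colours. Any map $p\colon X\to S$ factors uniquely as such a map followed by a fully faithful one, with $X_1(\bx;\by)=S(p\bx;p\by)$. Thus flagged $\W$-operads with a map to $S$ are equivalent to flagged $\Ar(\W)$-operads with a fully faithful map from their target to $S$.

Since $\E$ is closed under finite products and coproducts, the flagged $\E$-operads form a subcategory of the flagged $\Ar(\W)$-operads. Its objects are those whose mapping objects, compositions and tensor product maps lie in $\E$. Its morphisms are those acting by arrows of $\E$. By \eqref{eq:hereditary}, all this structure is assembled by finite products and coproducts from the objects of operations, the units and the compositions in Definition \ref{def:higher}(i). The units lie in $\E$ automatically. So the subcategory is specified by condition (i) and the corresponding condition on morphisms.

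Finally, maps $\one\to e$ in $\E$ are the same as objects of the source of the arrow $e$. Hence $X$ and the corresponding flagged $\E$-operad have the same colours and the same spaces of operations, and one is complete if and only if the other is. The $\pi$-Cartesian arrows are the pullback squares, so the two notions of coCartesian operation agree.
\end{proof}

\begin{lemma}\label{lem:cart}
In this situation $\E\simeq\Cart_d$ over $\W$, and the tensor product of $\E$ is Cartesian.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:nl}, we must identify the Cartesian classifying functor of $\pi$ with $W\mapsto\Fun(W^\op,\V)$. The two agree on objects and on individual arrows, so only coherence needs an argument.

The category $\Fun(W^\op,\V)$ is naturally the $\V$-module of module maps $\Ps(W^\op)\to\V$. The restriction functors have $\V$-linear left adjoints. Passing to these gives a colimit-preserving functor $\Ps'\colon\W\to\PrL_\V$, isomorphic to $\Ps\Phi$ on homotopy categories. By Theorem \ref{thm:rz} we have $\Ps'\simeq\Ps\Phi'$ for a functor $\Phi'\colon\W\to\Cat(\V)$ isomorphic to $\Phi$ on homotopy categories. Joyal's category $\Theta_d$ is a dense full subcategory of $\W$ with discrete mapping spaces, and $\Phi$ is fully faithful. So $\Phi'$ and $\Phi$ are equivalent on $\Theta_d$. As $\Ps'$ and $\Ps\Phi$ preserve colimits, they are equivalent on $\W$.

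The unit of $\E$ is terminal. The resulting map $e\otimes e'\to e\times e'$ lies over an equivalence, and it is an equivalence at each point by Lemma \ref{lem:E}(b). So the tensor product is Cartesian.
\end{proof}

For $n=1$, condition (i) of Definition \ref{def:higher} is vacuous. Theorem \ref{thm:higher} then says that $S$-algebras in $\Cat_\infty$ are coCartesian fibrations of $\infty$-operads over $S$, as in \cite{heuts}.

\appendix
\section{Appendix}

\subsection{Full suboperads}

To prove Proposition \ref{prop:end} we encode an enrichment by an unenriched operad with two kinds of colours. This device is modelled on Lurie's weakly enriched categories \cite[\S4.2.1]{ha}; for operads, compare Haugseng \cite{haugseng}.

\begin{proof}[Proof of Proposition \ref{prop:end}]
Fix a small dense full symmetric monoidal subcategory $\W_0\subseteq\W$. Let $\W'$ be the 2-ring of presheaves of spaces on $\Env\,\W_0$. The tensor product $\Env\,\W_0\to\W_0$ extends to a map of 2-rings $\lambda\colon\W'\to\W$, with right adjoint
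\[
(\rho W)(\bw)=\Map\bigl({\textstyle\bigotimes}\bw,W\bigr).
\]
The functor $\Env\,\W_0\to\W_0$ has a fully faithful right adjoint, so it is a localization. Since $\W_0$ is dense, it follows that $\rho$ is fully faithful.

Let $\U$ be a coloured $\W$-ring, with space of colours $C\subseteq\U^\simeq$. The functor $\W_0\to\U$ is an algebra in categories over the two-coloured operad for maps of commutative algebras. Unstraighten it, and let $O$ be the full suboperad on $\W_0$ and $C$. An operation of $O$ with output in $\W_0$ has all its inputs in $\W_0$, and
\[
O(\bw\bc;c)\simeq\Map_\U\bigl({\textstyle\bigotimes}\bw\otimes{\textstyle\bigotimes}\bc,\,c\bigr).
\]
There is a map of operads $O\to\U$ extending $\W_0\to\U$ and inducing these equivalences. Let $\M'$ be the 2-ring of presheaves of spaces on $\Env\,O$. It is a $\W'$-ring, and we obtain a map of $\W$-rings
\[
\epsilon\colon\M'\otimes_{\W'}\W\longrightarrow\U .
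\]

We claim that $C\to\M'$ is a flagged $\W'$-operad. We have $[h\bc,m]_{\W'}(\bw)\simeq m(\bw\bc)$, so the functors $[h\bc,-]_{\W'}$ preserve colimits and are jointly conservative. Day convolution in $\M'$ is given by
\[
(m'\otimes m'')(\bw\bc)\simeq\coprod_{\bw=\bw'\bw'',\ \bc=\bc'\bc''}m'(\bw'\bc')\times m''(\bw''\bc'').
\]
For representables this is the description of the mapping spaces of an envelope, and the general case follows by colimits. The same formula without $\bc$ holds in $\W'$. Together these give the binary part of (O2). The functor $\W'\to\M'$ extends a presheaf by the empty space on all families that meet $C$. This gives the unit part of (O2). Taking $m'$ in the image of $\W'$ in the displayed formula shows that $[h\bc,-]_{\W'}$ preserves tensors. The claim follows.

Define $\End\,\U$ by applying $\lambda_*$ to this flagged operad. By construction
\[
[h\bc,hc]_{\W'}\simeq\rho\bigl[{\textstyle\bigotimes}\bc,c\bigr]_\W,
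\]
and $\epsilon$ acts on objects of operations by the counit $\lambda\rho\to\id$, which is an equivalence. In particular $\epsilon$ is fully faithful on the colours, so $\End\,\U$ is complete.

The construction and $\epsilon$ are functorial in $\U$. By Lemma \ref{lem:restriction}, $\epsilon$ is an equivalence whenever $\U$ is an operad, and $\End(\epsilon)$ is always an equivalence. By the dual of \cite[Proposition 5.2.7.4]{htt}, $\End$ is right adjoint to the inclusion of operads, with counit $\epsilon$.
\end{proof}

\end{document}
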